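# The optimal precision in Kazhdan's isomorphism over close local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganapathy proved that the level-$m$ Hecke algebras of a reductive group over $l$-close local fields are isomorphic for some unspecified large $l$. We prove that $l\ge m+\delta$ and $l>4\delta$ suffice, where $\delta$ is the wild part of the different of the splitting field. The isomorphism is defined over $\mathbb Z$ and holds at every point of the building. In particular, Kazhdan's conjectured bound $l=m$ holds for all tamely ramified groups. For isomorphisms preserving double cosets, we show that $m+\delta$ is optimal, so Kazhdan's bound fails for some wildly ramified groups.

## 1. Introduction

Let $F$ be a non-archimedean local field with uniformizer $\varpi$. Let $k$ be its completed maximal unramified extension. On all extensions we normalize the valuation by $v(\varpi)=1$. Primes denote objects over a second local field $F'$.

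The fields are *$l$-close* if $O_F/\varpi^l\cong O_{F'}/\varpi'^l$. We fix such an isomorphism, with $\varpi\mapsto\varpi'$. Deligne [De] then identifies their absolute Galois groups modulo the $l$-th upper ramification groups. A connected reductive $F$-group $G$ that splits over an at most $l$-ramified extension has a *transfer* $G'$ over $F'$ ([G2]; see §6). The extended buildings of $G(F)$ and $G'(F')$ have a common apartment $\mathcal A$.

For $x\in\mathcal A$, let $G_x\subset G(F)$ be its stabilizer and $\mathcal G_x$ its parahoric group scheme. For $m\ge1$ put
$$K_{x,m}=\ker\big(\mathcal G_x(O_F)\to\mathcal G_x(O_F/\varpi^m)\big).$$
For a compact open subgroup $J$, let $\mathcal H(G,J)$ be the Hecke ring with $\mathbb Z$-basis $J\backslash G(F)/J$. A ring isomorphism is *based* if it preserves these bases. Kazhdan's isomorphism is based by construction.

### Previous results

- Kazhdan [Ka] compared the Hecke algebras of split groups at hyperspecial $x$ for sufficiently large $l$. He conjectured that $l=m$ suffices (see [G1, Conjecture 2.4]).
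- The bound $l=m$ was obtained through Iwahori congruence subgroups, by Lemaire [Le] for $\mathrm{GL}_n$ using Howe's presentation, and by Ganapathy [G1] for split groups. Ganapathy and He [GH] gave presentations for nonsplit groups.
- Ganapathy [G3, Theorem 4.1] treated arbitrary $G$, with $x$ special and complex coefficients. Her $l$ comes from an abstract finite presentation of the Hecke algebra and is not explicit.
- Li-Huerta [LH, Appendix A] and Dhar [Dh] allow more general coefficients. Mishra's preprint [Mi] treats other maximal parahorics and rational levels. These results also require an unspecified large $l$. For parahoric level, see [BI].
- For tori, Aubert and Varma [AV] have an explicit bound, based on Chai and Yu [CY]. In the notation below it is $l\ge m+\delta+3h$, where $h$ is Chai and Yu's invariant. They can omit $h$ for weakly induced tori. Another bound for tori is stated in [Mi].

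To my knowledge, no explicit bound was known for general nonsplit groups.

### New results

Let $L/k$ be the minimal Galois extension splitting $G$, with different $\mathfrak D_{L/k}$. Put
$$\delta=\delta(G)=v(\mathfrak D_{L/k})-1+\frac1{[L:k]}.$$
Then $\delta\ge0$, with equality exactly when $G$ splits over a tamely ramified extension.

**Theorem A.** *Let $G$ be any connected reductive $F$-group and let $m\ge1$. Suppose that $F$ and $F'$ are $l$-close, with*
$$l\ge m+\delta\qquad\text{and}\qquad l>4\delta .$$
*Then $G'$ is defined, and for every $x\in\mathcal A$ there is a based isomorphism*
$$\mathcal H(G,K_{x,m})\cong\mathcal H(G',K'_{x,m}).$$
*More generally, there is an isomorphism $G_x/K_{x,m}\cong G'_x/K'_{x,m}$ such that, whenever $K_{x,m}\subset J\subset G_x$ corresponds to $J'$, there is a based isomorphism $\mathcal H(G,J)\cong\mathcal H(G',J')$.*

The theorem holds over $\mathbb Z$, hence over every coefficient ring.

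**Corollary B.** *Suppose that $G$ splits over a tamely ramified extension and that $F,F'$ are $l$-close. For every $x\in\mathcal A$ and real $0<r\le l$, there is a based isomorphism between the Hecke rings of the Moy–Prasad groups $G(F)_{x,r}$ and $G'(F')_{x,r}$. There is a depth-preserving bijection between the irreducible smooth complex representations of $G(F)$ and $G'(F')$ of depth less than $l$.*

**Theorem C.** *Let $b\ge0$ and $m\ge2$ be integers, and put $l=m+b-1$. There are $l$-close fields, a quasi-split group $G$ with transfer $G'$ and $\lceil\delta(G)\rceil=b$, and a special point $x$, for which no based isomorphism $\mathcal H(G,K_{x,m})\cong\mathcal H(G',K'_{x,m})$ exists.*

So the first inequality in Theorem A cannot be weakened, even by one. The second follows from the first when $m>3\delta$. I do not claim that it is optimal for smaller $m$.

### Method

We use no presentation of the Hecke ring. Section 2 reduces the problem to point stabilizers, using the convexity property of Schneider and Stuhler [SS] in the idempotent form of Meyer and Solleveld [MS]. For tori we combine the norm map, as in Kottwitz's work and [AV], with successive approximation in the style of Tate and Sen. For odd unitary groups we use a shift of the apartment suggested by the lattice models of [BT3].

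## 2. From stabilizers to Hecke rings

Let $K\triangleleft P$ and $K'\triangleleft P'$. A *matching modulo $(K,K')$* is the inverse image in $P\times P'$ of the graph of an isomorphism $P/K\to P'/K'$. Equivalently, it is a subgroup that surjects onto both factors and meets them in $K$ and $K'$. We write pairs as $\mathbf g=(g,g')$.

In this section $G,G'$ denote the groups of rational points of two connected reductive groups over local fields. Suppose that an apartment of each extended building is identified with one affine space $\mathcal A$. Let $N\subset G$ be a subgroup that stabilizes $\mathcal A$ and induces the same transformations of $\mathcal A$ as the full stabilizer. Choose $N'$ likewise.

Call $x,y\in\mathcal A$ *neighbours* if, for each of the two groups, they lie in a common closed alcove. We use two standard facts [BT1, §7.4].

- **(B1)** If $x,y$ are neighbours and $z\in\mathcal A$, then $G=(G_x\cap G_y)NG_z$.
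- **(B2)** Each $g\in G$ agrees on $\mathcal A\cap g^{-1}\mathcal A$ with an element of $N$.

Suppose we are given open normal subgroups $K_x\subset G_x$ for $x\in\mathcal A$, and likewise $K'_x$, such that on both sides:

- **(K1)** $nK_xn^{-1}=K_{nx}$ for $n\in N$.
- **(K2)** $K_y\subset G_x$ if $x,y$ are neighbours.
- **(K3)** $K_y\subset K_xK_z$ if $y\in[x,z]$.

Suppose also that we are given subgroups $D_N\subset N\times N'$ and $D_x\subset G_x\times G'_x$ such that:

- **(M1)** $D_N$ surjects onto both factors, and the two components of any $\mathbf n\in D_N$ act identically on $\mathcal A$.
- **(M2)** $D_x$ is a matching modulo $(K_x,K'_x)$.
- **(M3)** For $\mathbf n\in D_N$ we have $\mathbf nD_x\mathbf n^{-1}=D_{nx}$, and $\mathbf n\in D_x$ if $nx=x$.
- **(M4)** For all $x,y$, the group $D_x\cap D_y$ surjects onto $G_x\cap G_y$ and onto $G'_x\cap G'_y$.

**Proposition 2.1.** *If $K_x\subset J\subset G_x$ corresponds to $J'$ under $D_x$, there is a based isomorphism $\mathcal H(G,J)\cong\mathcal H(G',J')$.*

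*Proof.* Put $D_{x,y}=D_xD_ND_y$. By (B1), this set surjects onto $G$ and $G'$.

*Step 1: $D_{x,y}$ induces a bijection $K_x\backslash G/K_y\to K'_x\backslash G'/K'_y$.*

Let $\mathbf g=\mathbf p\mathbf n\mathbf q$ and $\mathbf g_1=\mathbf p_1\mathbf n_1\mathbf q_1$ lie in $D_{x,y}$, with $K_xgK_y=K_xg_1K_y$. By symmetry, it suffices to show that $g'\in K'_xg'_1K'_y$.

Since $K_x\times1\subset D_x$ and $K_y\times1\subset D_y$, we may assume $g=g_1$. Then $p_1^{-1}p$ fixes $x$ and sends $ny$ to $n_1y$. By (B2) and (M1), some $\mathbf n_0\in D_N$ does the same. By (M3),
$$\mathbf n_1\in\mathbf n_0\mathbf nD_y\subset D_x\mathbf nD_y.$$
After rewriting $\mathbf g_1$, we may therefore assume $\mathbf n_1=\mathbf n$. Now
$$r:=p_1^{-1}p=nq_1q^{-1}n^{-1}\in G_x\cap G_{ny}.$$
By (M4), choose $(r,r')\in D_x\cap D_{ny}$. By (M2) and (M3),
$$p_1'^{-1}p'\in K'_xr',\qquad r'\in n'q'_1q'^{-1}n'^{-1}K'_{ny}.$$
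Hence $p'n'q'\in K'_x\,p'_1n'q'_1\,K'_y$, as required.

*Step 2: multiplicativity.*

Work in the convolution algebra of compactly supported $\mathbb Q$-valued distributions on $G$. Let $e_x$ be the Haar probability measure of $K_x$. Let $\mathcal H_{x,y}$ be the span of the elements $e_xge_y$. These form a basis indexed by double cosets, so Step 1 gives linear bijections
$$\Phi:\mathcal H_{x,y}\to\mathcal H'_{x,y},\qquad e_xge_y\mapsto e'_xg'e'_y\quad(\mathbf g\in D_{x,y}).$$
Call $f\in\mathcal H_{x,y}$ *good* if $\Phi(fh)=\Phi(f)\Phi(h)$ in $\mathcal H'_{x,z}$ for all $z$ and all $h\in\mathcal H_{y,z}$. Linear combinations and products of good elements are good.

For $p\in G_x$, the element $pe_x\in\mathcal H_{x,x}$ is good, because $D_xD_{x,z}=D_{x,z}$. For $n\in N$, the element $ne_y\in\mathcal H_{ny,y}$ is good, because $\mathbf nD_{y,z}=D_{ny,z}$.

Next let $x,y$ be neighbours. We show that $e_xe_y\in\mathcal H_{x,y}$ is good. Given $g\in G$, use (B1) and (M4) to choose
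$$(g,g')\in(D_x\cap D_y)D_ND_z.$$
The element $e_xe_yge_z$ is the average of $e_xuge_z$ over $u\in K_yK_x/K_x$. By (K2) and (M4), $D_x$ identifies this finite group with $K'_yK'_x/K'_x$. Therefore
$$\Phi(e_xe_yge_z)=e'_xe'_yg'e'_z=\Phi(e_xe_y)\,\Phi(e_yge_z).$$

For arbitrary $x,y$, subdivide $[x,y]$ by points $x=x_0,\dots,x_s=y$ with consecutive points neighbours. By (K3), $e_{x_0}e_{x_i}e_{x_{i+1}}=e_{x_0}e_{x_{i+1}}$. Thus
$$e_xe_y=(e_{x_0}e_{x_1})\cdots(e_{x_{s-1}}e_{x_s})$$
is good. By (B1), every basis element has the form
$$e_x\,pnq\,e_y=(pe_x)(e_xe_{ny})(ne_y)(qe_y).$$
So every element is good, and $\Phi:\mathcal H_{x,x}\to\mathcal H'_{x,x}$ is an algebra isomorphism.

*Step 3: integrality.*

The Haar probability measure $e_J$ is the average of $pe_x$ over $J/K_x$, so $\Phi(e_J)=e_{J'}$. Hence $\Phi(e_Jge_J)=e_{J'}g'e_{J'}$ for $\mathbf g\in D_{x,x}$.

The set $D_{x,x}$ is stable under inversion. The coefficient of $e_J$ in $(e_Jge_J)(e_Jg^{-1}e_J)$ is $1/|JgJ/J|$, since $G$ is unimodular. It follows that $|JgJ/J|=|J'g'J'/J'|$. The standard basis of $\mathcal H(G,J)$ consists of the elements $|JgJ/J|\,e_Jge_J$, so $\Phi$ preserves it. ∎

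## 3. Close fields

Write $E_{\ge s}=\{z\in E:v(z)\ge s\}$. For a finite, separable, totally ramified extension $E/E_0$, with uniformizers $\pi_E$ and $\pi_{E_0}$, put
$$\delta(E/E_0)=v(\mathfrak D_{E/E_0})-v(\pi_{E_0})+v(\pi_E).$$
This is nonnegative and additive in towers. The definition of the different gives
$$\operatorname{Tr}(E_{\ge s})=(E_0)_{\ge s+\delta(E/E_0)}\qquad(s\in v(E^\times)).\tag{3.1}$$
In particular, $E$ has an element of trace $1$ and valuation $-\delta(E/E_0)$.

Let $\Gamma=\operatorname{Gal}(L/k)$. In lower numbering, $|\Gamma|\delta=\sum_{i\ge1}(|\Gamma_i|-1)$. If $i_0$ is the last lower break, the last upper break is therefore $\delta+i_0/|\Gamma|\le2\delta$. So $L/k$ is at most $l$-ramified whenever $l>2\delta$. For any at most $l$-ramified $L/k$, the Herbrand function satisfies $\psi_{L/k}(l)=|\Gamma|(l-\delta)$.

Let $E,E'$ be complete discretely valued fields with the same value group, and let $c>0$ lie in that group. A *congruence of precision $c$* consists of an isomorphism
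$$O_E/E_{\ge c}\cong O_{E'}/E'_{\ge c}$$
and a pair $\boldsymbol\pi=(\pi,\pi')$ of corresponding uniformizers. Let $R\subset O_E\times O_{E'}$ be the fibre product ring. We take $\boldsymbol\pi$ up to $R^\times$. This is the same as an isomorphism of Deligne's triples, and it can be truncated to any lower precision.

For real $s$, put $R_s=\boldsymbol\pi^jR$, where $j$ is the least integer with $jv(\pi)\ge s$. Then $R_sR_t\subset R_{s+t}$. The group $R_s$ surjects onto $E_{\ge s}$ and $E'_{\ge s}$, and contains $E_{\ge s+c}\times E'_{\ge s+c}$. For $(z,z')\in R_s$ and $0\le r\le c$,
$$v(z)\ge s+r\iff v(z')\ge s+r.\tag{3.2}$$

We use the following results of Deligne [De, 1.3, 2.8, 3.4, 3.5], reviewed in [AV, §2.2]. Assume that $L/k$ is at most $l$-ramified.

- **(D1)** There is a corresponding extension $L'/k'$, with the same degree and the same $\delta$. The groups of continuous automorphisms $\operatorname{Aut}(L/F)$ and $\operatorname{Aut}(L'/F')$ are identified. There is a congruence of precision $\rho=l-\delta$ between $L$ and $L'$, compatible with that of $F,F'$, for which every $R_s$ is stable under these automorphisms.

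- **(D2)** One can construct $L'$ by transporting Eisenstein polynomials along any tower from $k$ to $L$. At each step the pairs of non-leading coefficients are chosen in $\boldsymbol\pi R$, and the new ring $R$ is obtained by adjoining a pair of roots, which is the new $\boldsymbol\pi$. This gives compatible congruences of precision $l$ between corresponding fields of the towers. The congruence in (D1) is the truncation of the top one.

In §§4–6 we assume the hypotheses of Theorem A. They say that
$$\rho\ge m,\qquad\rho>3\delta.$$
For $z\in L$ and $z'\in L'$, write $z\sim z'$ if both vanish or if $(z,z')\in\boldsymbol\pi^{\mathbb Z}R^\times$ at precision $m$. This relation is Galois-equivariant and identifies $L^\times/(1+L_{\ge m})$ with $L'^\times/(1+L'_{\ge m})$.

## 4. Tori

Let $X$ be a $\Gamma$-lattice, and let $T/k$ and $T'/k'$ be the tori with cocharacter lattice $X$. Thus $T(L)=X\otimes L^\times$, and $\sim$ extends to $T(L)\times T'(L')$ coordinatewise. Let $\operatorname{Nm}:T(L)\to T(k)$ be the norm.

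Put $O=O_k$. Let $\mathcal T$ be the connected Néron model of $T$, and set
$$T_m=\ker\big(\mathcal T(O)\to\mathcal T(O/\varpi^m)\big).$$
With $Y$ a variable, also set
$$T(L)_s=X\otimes(1+L_{\ge s})\quad(s>0),\qquad C_s=X\otimes\big(1+YL_{\ge s}[[Y]]\big)\quad(s\ge0).$$
We say that elements of these groups have *level $s$*. We use the same term for additive coordinates of valuation at least $s$.

**Lemma 4.1.** *We have $T_m=\{f(\varpi^m):f\in C_0^\Gamma\}$. Hence $T_m$ is functorial in $X$, and*
$$\operatorname{Nm}T(L)_m\subset T_m\subset T(L)_m^\Gamma.$$
*The second inclusion is an equality if $X$ is a permutation lattice.*

*Proof.* The units of $O_L[[Y]][1/\varpi]$ with constant term $1$ form $1+YO_L[[Y]]$. So $C_0^\Gamma$ consists of the points $f\in T(O[[Y]][1/\varpi])$ with $f(0)=1$.

The discrete valuation ring $B=O[[Y]]_{(\varpi)}$ has uniformizer $\varpi$, and its residue field is separable over that of $O$. Néron lft-models commute with such base change [BLR, §10.1]. Thus $f$ extends to a $B$-point of the Néron lft-model. It lies in a translate of the affine scheme $\mathcal T$. Since $B\cap O[[Y]][1/\varpi]=O[[Y]]$, it is an $O[[Y]]$-point of that translate. Since $f(0)=1$, the translate is $\mathcal T$. Therefore
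$$C_0^\Gamma=\ker\big(\mathcal T(O[[Y]])\to\mathcal T(O)\big).$$
In formal coordinates along the identity section, this group is $(YO[[Y]])^{\dim T}$, while $T_m$ is $(\varpi^mO)^{\dim T}$. This proves the formula.

The inclusions follow because evaluation at $\varpi^m$ maps $C_0$ onto $T(L)_m$. For $T=\operatorname{Res}_{E/k}\mathbb G_m$, both $T_m$ and $T(L)_m^\Gamma$ equal $1+\varpi^mO_E$. ∎

**Lemma 4.2.** *Let $s>2\delta$.*

1. *$T(L)_s^\Gamma\subset\operatorname{Nm}T(L)_{s-\delta}$.*
2. *If $f\in C_0$ and $\gamma(f)/f\in C_s$ for all $\gamma\in\Gamma$, then $f\in C_0^\Gamma C_{s-\delta}$.*

*Proof.* Choose $\lambda\in L$ with trace $1$ and valuation $-\delta$. Fix a basis of $X$. For an additive vector $z=(z_i)$, let $[1+z]$ be the multiplicative element with coordinates $1+z_i$. On vectors of level $r>0$, the map $z\mapsto[1+z]$ is a $\Gamma$-equivariant homomorphism modulo level $2r$. Put $s_1=2(s-\delta)$.

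(1) If $t=[1+z]$ is invariant of level $s$, then $\gamma z\equiv z$ modulo level $2s$. Hence, modulo level $s_1$,
$$\operatorname{Nm}[1+\lambda z]\equiv\Big[1+\sum_\gamma\gamma(\lambda)\gamma(z)\Big]\equiv t.$$

(2) Write $\gamma(f)/f=[1+z_\gamma]$. Then $z_{\gamma\beta}\equiv z_\gamma+\gamma z_\beta$ modulo level $2s$. The vector $y=\sum_\beta\beta(\lambda)z_\beta$ has level $s-\delta$, and $\gamma y\equiv y-z_\gamma$ modulo level $2s-\delta$. So $f\cdot[1+y]$ is invariant modulo level $s_1$.

In both cases a correction of level $s-\delta$ replaces $s$ by $s_1$. Since $s_1-2\delta=2(s-2\delta)$, iteration converges and proves the claims. ∎

**Proposition 4.3.** *Let $D_T$ be the group generated by $T_m\times T'_m$ and the pairs $(\operatorname{Nm}y,\operatorname{Nm}y')$ with $y\sim y'$. Then $D_T\subset T(k)\times T'(k')$ is a matching modulo $(T_m,T'_m)$, functorial in $X$. Every $(t,t')\in D_T$ satisfies $t\sim t'$. The converse holds in $T(k)\times T'(k')$ if $X$ is a permutation lattice.*

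*Proof.* The $\Gamma$-module $X\otimes L^\times$ is cohomologically trivial [Se, X §7 and IX §7]. So the norm identifies the coinvariants $T(L)_\Gamma$ with $T(k)$. Consequently $\sim$ induces an isomorphism
$$\nu:T(k)/\operatorname{Nm}T(L)_m\longrightarrow T'(k')/\operatorname{Nm}T'(L')_m.$$
We show that $\nu$ sends the image of $T_m$ into that of $T'_m$. All the assertions then follow by symmetry and Lemma 4.1.

In this proof $R$ has precision $\rho$. Let $t=f(\varpi^m)$ with $f\in C_0^\Gamma$. Choose $\tilde f\in C'_0$ such that
$$(f,\tilde f)\in X\otimes(1+YR[[Y]]).$$
This group is $\Gamma$-stable, so $\gamma(\tilde f)/\tilde f$ has level $\rho$ by (3.2). Lemma 4.2(2) gives an invariant $f'$ such that $f'/\tilde f$ has level $\rho-\delta$. Put $\tilde t=\tilde f(\varpi'^m)$ and $t'=f'(\varpi'^m)$. Then
$$t'\in T'_m,\qquad(t,\tilde t)\in X\otimes(1+R_m),\qquad t'/\tilde t\in T'(L')_{m+\rho-\delta}.$$

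We now choose $y\sim y'$ with $\operatorname{Nm}y=t$.

- If $m>2\delta$, Lemma 4.2(1) lets us take $y$ of level $m-\delta$. Choose $(y,y')\in X\otimes(1+R_{m-\delta})$. This $\Gamma$-stable group contains both $(t,\operatorname{Nm}y')$ and $(t,\tilde t)$. By (3.2), $\operatorname{Nm}(y')/\tilde t$ has level $m-\delta+\rho$.
- If $m\le2\delta$, take any $y$ with norm $t$, and choose $(y,y')\in X\otimes\boldsymbol\pi^{\mathbb Z}R^\times$. The same argument shows that $\operatorname{Nm}(y')/\tilde t$ has level $\rho$. Here $\rho>3\delta\ge m+\delta$.

Note also that $m+\rho-\delta>m+2\delta$. In both cases, then, $\operatorname{Nm}(y')/t'$ is invariant and has some level $s$ with $s>2\delta$ and $s\ge m+\delta$. By Lemma 4.2(1), it lies in $\operatorname{Nm}T'(L')_m$. Thus $\nu(t)=t'$. ∎

## 5. Reductive groups over $k$

### 5.1. Bruhat–Tits theory

Let $H$ be the pinned split group over $\mathbb Z$ with the root datum of $G$. Write $T$ for its torus, $X=X_*(T)$, $W$ for its Weyl group, and $n_w\in H(\mathbb Z)$ for the Tits lifts. Fix integral root parametrizations $u_\alpha$ extending the pinning. They are unique up to sign.

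The group $\operatorname{Aut}(L/F)$ acts on $H(L)$ through the coefficients and through pinned automorphisms. Since $G_k$ is quasi-split, $\breve G:=G(k)=H(L)^\Gamma$. Put $\breve G'=H(L')^\Gamma$. Fix a lift $\varphi\in\operatorname{Aut}(L/F)$ of Frobenius. It acts on both groups.

The normalizer of $T$ in $\breve G$ is $\breve N=\bigsqcup_{w\in W^\Gamma}T(k)n_w$. Both groups have apartment
$$\breve{\mathcal A}=(X\otimes\mathbb R)^\Gamma\subset X\otimes\mathbb R,$$
where $X\otimes\mathbb R$ is the apartment of $H(L)$. The element $tn_w$ acts by $y\mapsto wy-v(t)$. A product $\prod u_\alpha(z_\alpha)$, over distinct roots of a positive system, fixes $y$ exactly when $v(z_\alpha)+\alpha(y)\ge0$ for all $\alpha$.

For $r>0$, the Moy–Prasad group $H(L)_{y,r}$ consists of the big-cell elements with torus coordinate in $T(L)_r$ and root coordinates satisfying $v(z_\alpha)+\alpha(y)\ge r$.

We recall the following from [BT2, §4]. Below, $a$ always denotes a nondivisible relative root. It is $W^\Gamma$-conjugate to a simple one, and a simple $a$ is of one of two types.

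**(i)** The absolute simple roots above $a$ are pairwise orthogonal. Let $\alpha$ be one of them, with field of definition $E$. Then $U_a(k)$ consists of the products of the conjugates of $u_\alpha(z)$ over $E/k$, for $z\in E$. Its integral model at $x$ is given by the lattice $v(z)+a(x)\ge0$.

**(ii)** The simple roots above $a$ form middle pairs $\{\alpha,\bar\alpha\}$ in components of type $A_{2n}$. Let $E$ and $E_0$ be the fields of definition of $\alpha$ and of its pair, so that $E/E_0$ is quadratic. With a suitable sign for $u_{\alpha+\bar\alpha}$, the group $U_a(k)$ consists of the products of the conjugates over $E_0/k$ of
$$u_\alpha(z_1)\,u_{\alpha+\bar\alpha}(z_2)\,u_{\bar\alpha}(\bar z_1),\qquad z_1,z_2\in E,\quad z_2+\bar z_2=z_1\bar z_1.$$
Put $2\mu=\delta(E/E_0)\le\delta$. Choose $\lambda\in E$ with $\lambda+\bar\lambda=1$ and $v(\lambda)=-2\mu$. In the coordinates $(z_1,z_2-\lambda z_1\bar z_1)\in E\times\ker\operatorname{Tr}_{E/E_0}$, the integral model at $x$ is given by the lattice
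$$v(z_1)+a(x)\ge\mu,\qquad v(z_2-\lambda z_1\bar z_1)+2a(x)\ge0.$$

Let $U_{a,x,m}$ be the $m$-th congruence subgroup of this model. It is obtained by adding $m$ to the right sides of the inequalities. Let $\breve K_x$ be the $m$-th congruence subgroup of the parahoric group scheme over $O$. The big cell of that scheme is an open neighbourhood of the identity section. Therefore
$$\breve K_x=\prod_{a<0}U_{a,x,m}\cdot T_m\cdot\prod_{a>0}U_{a,x,m},\tag{5.1}$$
with unique factorization, for any positive system and any order within the products.

Finally, $\breve G_x\cap\breve G_y$ is generated by its intersections with $\breve N$ and with the groups $U_a(k)$ [BT1, §§7.1, 7.4].

### 5.2. Shifting the apartment

Order each middle pair in (ii) arbitrarily. Define $\xi$ in the real span of the coroots by $\alpha(\xi)=\mu$ and $\bar\alpha(\xi)=-\mu$ on each such pair, and by $\beta(\xi)=0$ on all other simple roots.

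In the usual coordinates on such an $A_{2n}$ component, $\xi$ is a multiple of the middle coordinate vector, modulo $(1,\dots,1)$. Elements of $W^\Gamma$ commute with reversal of the coordinates, so they fix the middle one. Hence $W^\Gamma$ fixes $\xi$.

**Lemma 5.1.** *Let $x\in\breve{\mathcal A}$ and $y\in\{x,x+\xi\}$. Every element of $\breve N$ or $U_a(k)$ that fixes $x$ also fixes $y$, and $\breve K_x\subset H(L)_{y,m}$. If $H$ is semisimple and simply connected, then*
$$\breve K_x=\breve G\cap H(L)_{x+\xi,m}.$$

*Proof.* The assertion about $\breve N$ holds because $W^\Gamma$ fixes $\xi$. For the same reason, in treating root groups we may assume that $a$ is simple. We also claim that
$$U_{a,x,m}=U_a(k)\cap H(L)_{x+\xi,m}\subset H(L)_{x,m}.\tag{5.2}$$
In type (i) everything is immediate, since $\alpha(\xi)=0$.

In type (ii), formula (3.1) gives $2v(z_1)\ge v(z_2)+2\mu$. An element fixing $x$ has $v(z_2)+2a(x)\ge0$, and hence $v(z_1)+a(x)\ge\mu$. So it fixes $x+\xi$.

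The first condition defining $U_{a,x,m}$ is $v(z_1)+a(x)\ge m+\mu$. It implies $v(\lambda z_1\bar z_1)+2a(x)\ge2m$. The second condition can therefore be replaced by $v(z_2)+2a(x)\ge m$. This proves (5.2).

Now apply (5.1) and Lemma 4.1. For the last assertion, the big-cell factors of a $\Gamma$-invariant element are invariant, and $X$ is a permutation lattice when $H$ is simply connected. ∎

### 5.3. The matchings

A *root pair* is an element of $U_a(k)\times U'_a(k')$ of the form
$$\Big(\prod u_\alpha(z_\alpha),\ \prod u_\alpha(z'_\alpha)\Big),\qquad z_\alpha\sim z'_\alpha.$$
The products run, in some common order, over the absolute roots above $a$ and $2a$. The two components fix the same points of $X\otimes\mathbb R$. Root pairs are preserved by inversion, by $\varphi$, by conjugation by $(n_w,n_w)$ for $w\in W^\Gamma$, and by conjugation by $D_{T_{\rm ad}}$.

**Lemma 5.2.** *Every element of $U_a(k)$ or $U'_a(k')$ belongs to a root pair. The numbers $\mu$ agree on the two sides.*

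*Proof.* We may start on the unprimed side and assume that $a$ is simple. In type (i), (D2) supplies $z'\in E'$ with $z\sim z'$.

In type (ii), apply (D2) to $k\subset E_0\subset E\subset L$. Let $R$ refer to the resulting congruence of precision $l$ between $E$ and $E'$. The pair of traces $\boldsymbol\pi+\bar{\boldsymbol\pi}$ lies in $\boldsymbol\pi^2R$, by the choice of Eisenstein polynomials. So quadratic conjugation preserves every $R_s$. Since $2\mu=v(\bar\pi/\pi-1)<l$, the number $\mu$ is the same on both sides.

Let $(z_1,z_2)\ne(0,0)$ satisfy $z_2+\bar z_2=z_1\bar z_1$. Choose $z'_1,z''_2\in E'$ so that $(z_1,z'_1)$ and $(z_2,z''_2)$ lie in $\boldsymbol\pi^{\mathbb Z}R^\times\cup\{0\}$. Put
$$\eta=z''_2+\overline{z''_2}-z'_1\overline{z'_1}\in E'_0.$$
Since $2v(z_1)\ge v(z_2)$, we have $(0,\eta)\in R_{v(z_2)}$. Thus $v(\eta)\ge v(z_2)+l$.

Then $z'_2=z''_2-\lambda'\eta$ satisfies $z'_2+\overline{z'_2}=z'_1\overline{z'_1}$. Also $z_2\sim z'_2$, because $l-2\mu\ge l-\delta\ge m$. Taking products of conjugates gives the root pair. ∎

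Define
$$\breve D_N=\bigsqcup_{w\in W^\Gamma}D_T\,(n_w,n_w).$$
This is a group. Indeed, $W^\Gamma$ preserves $D_T$ by functoriality. Each $c=n_wn_{w_1}n_{ww_1}^{-1}$ comes from $T_{\rm sc}(\mathbb Z)^\Gamma$, whose elements have coordinates $\pm1$. Since $X_*(T_{\rm sc})$ is a permutation lattice, Proposition 4.3 gives $(c,c)\in D_T$. So $\breve D_N$ is a matching of $\breve N$ and $\breve N'$ modulo $(T_m,T'_m)$.

Let $\breve D_{N,x}$ be the stabilizer of $x$ in $\breve D_N$. Define $\breve D_x$ to be the group generated by $\breve K_x\times\breve K'_x$, by $\breve D_{N,x}$, and by the root pairs fixing $x$. Superscripts $\rm sc$ and $\rm ad$ denote the same constructions for the simply connected and adjoint groups.

**Lemma 5.3.** *The automorphism $\varphi$, and conjugation by any element of $\breve D_N^{\rm ad}$, preserve $\breve D_N$. They permute the groups $\breve D_x$ according to their action on $\breve{\mathcal A}$.*

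*Proof.* The automorphism $\varphi$ preserves $\sim$ and $T_m$, commutes with the norm, and permutes the Tits lifts. Conjugation by $(n_w,n_w)$ is inner on $\breve D_N$. For $t\in T_{\rm ad}$ we have $tn_wt^{-1}=f_w(t)n_w$, where $f_w=1-w:T_{\rm ad}\to T$ is a homomorphism of $k$-tori. So $D_{T_{\rm ad}}$ preserves $\breve D_N$ by functoriality.

All these automorphisms preserve root pairs and permute the congruence subgroups. Hence they permute the generating sets of the groups $\breve D_x$. ∎

**Proposition 5.4.** *The groups $\breve D_N$ and $\breve D_x$ satisfy (M1)–(M4) for $\breve G,\breve G'$ and $\breve K_x,\breve K'_x$. Moreover, for $(g,g')\in\breve D_x$, $y\in\{x,x+\xi\}$ and $0<r\le m$,*
$$g\in H(L)_{y,r}\iff g'\in H(L')_{y,r}.\tag{5.3}$$

*Proof.* Property (M1) holds because $\sim$ preserves valuations. Property (M3) holds because conjugation by $\breve D_N$ permutes the generating sets. Property (M4) follows from Lemma 5.2 and the generators of $\breve G_x\cap\breve G_y$ recalled in §5.1.

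*Proof of (5.3).* Choose a closed embedding $H\to\mathrm{GL}(V)$ over $\mathbb Z$, and a basis of weight vectors with weights $\chi_i$. Put $s_{ij}=\chi_j(y)-\chi_i(y)$. Then
$$H(L)_{y,r}=\{g\in H(L):v((g-1)_{ij})\ge s_{ij}+r\text{ for all }i,j\}.\tag{5.4}$$
To see this, extend $L$ to a valued field with value group $\mathbb R$ and conjugate by a torus element to reduce to $y=0$. Both conditions then describe the kernel of reduction modulo elements of valuation at least $r$.

With $R$ of precision $m$, let $\mathfrak A_y$ be the set of pairs of matrices whose $(i,j)$ entries form an element of $R_{s_{ij}}$. It is a ring, since $s_{ih}+s_{hj}=s_{ij}$. It contains each generator of $\breve D_x$, by Lemma 5.1 and the following observations.

- It contains $H(L)_{y,m}\times H(L')_{y,m}$, by (5.4).
- A nonzero $(i,j)$ entry of $u_\alpha(z)$ is a fixed integer times $z^n$, where $\chi_i-\chi_j=n\alpha$. So $\mathfrak A_y$ contains the root pairs fixing $y$.
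- A nonzero $(i,j)$ entry of $tn_w$ is a fixed integer times $\chi_i(t)$, where $\chi_i=w\chi_j$. If $tn_w$ fixes $y$, then $v(\chi_i(t))=s_{ij}$. So $\mathfrak A_y$ contains $\breve D_{N,x}$.

The generating set is closed under inversion, so $\breve D_x\subset\mathfrak A_y$. Now (5.3) follows from (3.2) and (5.4).

*Proof of (M2).* By symmetry, it remains to show that $(1,g')\in\breve D_x$ implies $g'\in\breve K'_x$. For simply connected $H$, this follows from Lemma 5.1 and (5.3) with $y=x+\xi$ and $r=m$.

In general, let $j:H_{\rm sc}\to H$ be the natural map. By Lemma 5.3, $\breve D_{N,x}$ normalizes $j(\breve D_x^{\rm sc})$. By (5.1), $\breve K_x=T_m\,j(\breve K_x^{\rm sc})$. Hence
$$\breve D_x=\breve D_{N,x}\,j(\breve D_x^{\rm sc}).$$
Write $(1,g')=(n,n')\,j(h,h')$ accordingly. Then $h\in\breve N^{\rm sc}$, and $h$ fixes the image of $x$. Choose $(h,h'')\in\breve D^{\rm sc}_{N,x}$. The simply connected case gives $h'\in h''\breve K_x'^{\,\rm sc}$. Also $(1,n'j(h''))\in\breve D_N$, so $n'j(h'')\in T'_m$. Therefore $g'\in\breve K'_x$. ∎

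## 6. Proofs of Theorem A and Corollary B

We first recall the transfer of inner forms ([DR, §2.4], [G2, §5]). The alcoves in $\breve{\mathcal A}$ are the same for $\breve G$ and $\breve G'$. Fix a $\varphi$-stable alcove. There is an element $\tau$ of its stabilizer in the adjoint Iwahori–Weyl group such that $G$ is the $F$-form with Frobenius $\operatorname{Ad}(\dot\tau)\varphi$. By Lang's theorem, any lift $\dot\tau\in\breve N^{\rm ad}$ gives the same form. The transfer $G'$ is defined by the same $\tau$.

We choose the lifts so that $(\dot\tau,\dot\tau')\in\breve D_N^{\rm ad}$, and write $\sigma$ for both Frobenius maps. Then
$$G(F)=\breve G^\sigma,\qquad G'(F')=\breve G'^\sigma,\qquad K_{x,m}=\breve K_x^\sigma.$$
The space $\mathcal A=\breve{\mathcal A}^\sigma$ is an apartment for both groups [G2, Lemma 5.4].

The Iwahori–Weyl group of $G(F)$ is $(\breve N/\mathcal T(O))^\sigma$ [Ri]. By Lang's theorem, $N=\breve N^\sigma$ surjects onto it. So $N$ is as required in §2, and likewise $N'$.

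**Proof of Theorem A.** We verify the hypotheses of Proposition 2.1 for
$$K_x=K_{x,m},\qquad D_N=\breve D_N^\sigma,\qquad D_x=\breve D_x^\sigma.$$
By Lemma 5.3, $\sigma$ preserves $\breve D_N$, and preserves $\breve D_x$ for $x\in\mathcal A$.

Property (K1) is clear. Property (K2) holds because $K_y$ lies in the pro-unipotent radical of the parahoric at $y$, hence in each of its Iwahori subgroups.

For (K3), let $y\in[x,z]$. The signs of $a(z-x)$ define a Levi subgroup $M$ and opposite unipotent radicals $U^\pm$. All three are $\sigma$-stable. Uniqueness in (5.1) gives
$$K_y=(K_y\cap U^-)(K_y\cap M)(K_y\cap U^+).$$
The group $U_{a,y,m}$ depends only on $a(y)$ and increases with it. So the first two factors lie in $K_x$, and the third lies in $K_z$.

Given Proposition 5.4, only the surjectivity statements in (M1)–(M4) remain. Let $g\in G_x\cap G_y$, and choose $(g,g')\in\breve D_x\cap\breve D_y$. The pair $(g,\sigma g')$ lies in the same group. Thus
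$$g'^{-1}\sigma(g')\in P:=\breve K'_x\cap\breve K'_y.$$
By (5.1), $P$ is the $m$-th congruence subgroup of the connected Bruhat–Tits group scheme of $\{x,y\}$. Its higher congruence subgroups give a complete $\sigma$-stable filtration. The quotients are finite-dimensional vector spaces over the algebraically closed residue field, with semilinear Frobenius.

Lang's theorem and successive approximation give $u\in P$ with $g'^{-1}\sigma(g')=u\,\sigma(u)^{-1}$. Then $(g,g'u)\in D_x\cap D_y$. The same argument with $T'_m$ in place of $P$ shows that $D_N\to N$ is onto. The other projections are treated symmetrically. Proposition 2.1 now gives the theorem. ∎

**Proof of Corollary B.** Take $\delta=0$ and $m=l$. By tame descent of the Moy–Prasad filtration [KP], $G(F)_{x,r}=G(F)\cap H(L)_{x,r}$ for $r>0$. For $r\le l$, this group contains $K_{x,l}$ and corresponds to $G'(F')_{x,r}$ by (5.3). This proves the first assertion.

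Fix $y$ in the interior of an alcove $C$ of $\mathcal A$. For $x\in\bar C$ and $0\le r<l$, we have
$$K_{y,l}\subset G(F)_{x,r+}\subset G_y.$$
By (M4), the middle group corresponds to $G'(F')_{x,r+}$ under $D_y$ as well. So the isomorphism at level $K_{y,l}$ matches their idempotents.

An irreducible representation has depth at most $r$ exactly when one of these idempotents, for some $x\in\bar C$, acts nontrivially. The resulting bijection of simple Hecke modules therefore restricts to the required bijection. ∎

## 7. Optimality

We need a special case of the classical description of isomorphisms of linear groups. We include the short proof.

**Lemma 7.1.** *Let $p,n\ge5$, and let $A,A'$ be finite commutative local $\mathbb F_p$-algebras with residue field $\mathbb F_p$. Up to conjugation by $\mathrm{GL}_n(A')$ and inverse transpose, every isomorphism $f:\mathrm{SL}_n(A)\to\mathrm{SL}_n(A')$ comes from a ring isomorphism.*

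*Proof.* The kernel of reduction is the largest normal $p$-subgroup. So $f$ induces an automorphism of $\mathrm{SL}_n(\mathbb F_p)$. Using the allowed operations, we may assume that this automorphism is the identity. By Schur–Zassenhaus, we may also assume that $f$ is the identity on the diagonal subgroup $\Delta\subset\mathrm{SL}_n(\mathbb F_p)$.

The copy of $\mathrm{SL}_2$ in positions $i,j$ is the derived group of the centralizer of $\{t\in\Delta:t_i=t_j\}$. So $f$ preserves it. Let $e_{ij}(a)$ be an elementary matrix, and regard $g=f(e_{ij}(a))$ as a $2\times2$ matrix. For $t\in\Delta$ with $t_i/t_j=2$,
$$tgt^{-1}=g^2=\operatorname{tr}(g)g-1.$$
As $\operatorname{tr}(g)$ reduces to $2$, the element $\operatorname{tr}(g)-\frac12$ is a unit. Comparing entries gives $g_{ji}=0$, and then $g_{ii}=g_{jj}=1$.

Thus $f(e_{ij}(a))=e_{ij}(f_{ij}(a))$ for additive bijections $f_{ij}$. A diagonal conjugation makes $f_{i,i+1}(1)=1$. Commutators give $f_{ih}(ac)=f_{ij}(a)f_{jh}(c)$ for distinct $i,j,h$. Hence all the $f_{ij}$ equal one ring isomorphism. ∎

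**Proof of Theorem C.** Choose a prime $p>2\max(m,b)+1$. The fields
$$F=\mathbb Q_p(p^{1/l}),\qquad F'=\mathbb F_p((t))$$
are $l$-close, and $v(p)=l$ in $F$.

In $\mathcal H(G,K)$, the basis elements whose inverse is a basis element form the group $N_{G(F)}(K)/K$. A based isomorphism therefore induces an isomorphism of these groups.

*The case $b=0$.* Take $G=\mathrm{SL}_2$ and the standard vertex. The two groups are $\mathrm{SL}_2(O_F/\varpi^m)$ and $\mathrm{SL}_2(\mathbb F_p[t]/t^m)$. In the first, $e_{12}(1)$ has order $p^2$. In the second, every element $g$ of $p$-power order satisfies $(g-1)^{2m}=0$, so $g^p=1$. The groups are not isomorphic.

*The case $b\ge1$.* Let $E'=F'(z')$, where $z'^p-z'=t^{-b}$. Its Galois group is generated by $\gamma:z'\mapsto z'+1$. Its ramification break is $b<l$, so it corresponds to a cyclic extension $E/F$. We have
$$\delta(E/F)=b-b/p,\qquad\lceil\delta(E/F)\rceil=b.$$

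Choose distinct powers $n_1,\dots,n_4$ of $p$, all at least $pm$. Define $G\subset\prod_i\operatorname{Res}_{E/F}\mathrm{GL}_{n_i}$ by
$$\det g_3=\det g_1\det g_2,\qquad\det g_4=\det g_1\cdot\gamma(\det g_2).\tag{7.1}$$
This is an extension of $(\operatorname{Res}_{E/F}\mathbb G_m)^2$ by $\prod_i\operatorname{Res}_{E/F}\mathrm{SL}_{n_i}$. It is connected, reductive and quasi-split, with splitting field $E$. Its transfer is given by the same equations over $F'$. Over $O_F$, these equations define the parahoric group scheme at the standard special point $x$.

Put $A=O_E/\varpi^m$. Since $m\le l$, this is an $\mathbb F_p$-algebra of length $pm$. Let $Q\subset\prod_i\mathrm{GL}_{n_i}(A)$ be defined by (7.1). By the Cartan decomposition, the normalizer of $K_{x,m}$ lies in $\prod_iE^\times\mathrm{GL}_{n_i}(O_E)$. So $Q$ is the set of torsion elements of $N_{G(F)}(K_{x,m})/K_{x,m}$.

Suppose that a based isomorphism exists. It gives an isomorphism $f:Q\to Q'$.

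*Step 1: there is a $\gamma$-equivariant ring isomorphism $A\to A'$.*

We have $[Q,Q]=\prod_i\mathrm{SL}_{n_i}(A)$. Each factor is perfect and is an extension of $\mathrm{SL}_{n_i}(\mathbb F_p)$ by a $p$-group. It is therefore the smallest normal subgroup of the product having the simple group $\mathrm{SL}_{n_i}(\mathbb F_p)$ as a composition factor. So $f$ respects the factors.

Lemma 7.1 gives ring isomorphisms $\phi_i:A\to A'$, and signs $\epsilon_i$ recording inverse transposes. Write $f((g_i))=(g'_i)$. The action of $g'_i$ on $\mathrm{SL}_{n_i}(A')$ determines it up to a scalar. Since $(A'^\times)^{n_i}=\mathbb F_p^\times$, we get
$$\det g'_i=\theta_i(\det g_i)\quad\text{in }A'^\times/\mathbb F_p^\times,\qquad\text{where }\theta_i(a)=\phi_i(a)^{\epsilon_i}.$$
By (7.1), for all $a,c\in A^\times$,
$$\theta_3(ac)=\theta_1(a)\theta_2(c),\qquad\theta_4(a\,\gamma c)=\theta_1(a)\,\gamma\theta_2(c).$$
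The first identity gives $\theta_1=\theta_2=\theta_3$. The second then gives $\theta_4=\theta_1$ and $\theta_1\gamma=\gamma\theta_1$. Thus $\phi_1$ commutes with $\gamma$ on the principal units. These generate $A$ as a ring, so $\phi_1$ is equivariant.

*Step 2: no such ring isomorphism exists.*

Choose uniformizers corresponding under $\phi_1$, and truncate to a congruence of precision $m-1/p$. Equivariance gives $\gamma\boldsymbol\pi/\boldsymbol\pi\in R^\times$. So every $R_s$ is $\gamma$-stable.

Choose $(z,z')\in R_{-b/p}$, and put $\eta=\gamma z-z-1$. Then $(\eta,0)\in R_{-b/p}$. By (3.2),
$$v(\eta)\ge m-\frac{b+1}{p}.$$
But $\operatorname{Tr}_{E/F}\eta=-p$. By (3.1),
$$l=v(p)\ge v(\eta)+\delta(E/F)\ge m+b-\frac{2b+1}{p}>m+b-1=l.$$
This is a contradiction. ∎
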